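\documentclass[12pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\rest}{\restriction}
\newcommand{\bfDelta}{\boldsymbol{\Delta}}
\newcommand{\claim}[1]{\medskip\noindent\textit{Claim #1.}}

\begin{document}
\title{Mouse capturing for sets of reals in arbitrary hierarchies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that under $AD^+$ a set of reals $A$ belongs to a mouse over $\bR$ if and only if $A\cap\sigma$ belongs to a mouse over $\sigma$ for club many countable $\sigma\subseteq\bR$. No smallness or capturing hypothesis is needed, and the mice may be of any kind for which comparison holds and hulls of mice are mice. It follows that mouse capturing relative to a strategy implies mouse capturing for sets of reals relative to that strategy. Sargsyan and Steel proved this for hod pairs below $AD_{\bR}+``\Theta$ is regular''. As an application, we obtain capturing for sets of reals in the minimal model of the Largest Suslin Axiom.
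\end{abstract}

The \textit{Mouse Set Conjecture} predicts that under $AD^+$, as long as there is no mouse with a superstrong cardinal, every ordinal definable real belongs to a mouse. To treat a determinacy model as a fine structural model over $\bR$, one needs a version that is one type higher and is relativized to an iteration strategy $\Sigma$. Let $Lp^\Sigma(a)$ be the stack of the sound, countably iterable $\Sigma$-mice over $a$ that project to $a$. The two forms of capturing are the following.

\medskip
\noindent\textbf{Mouse capturing, $MC(\Sigma)$:} For every real $y$, every real that is ordinal definable from $\Sigma$ and $y$ belongs to $Lp^\Sigma(y)$.

\medskip
\noindent\textbf{Mouse capturing for sets of reals, $MC(\Sigma,\bR)$:} A set of reals is ordinal definable from $\Sigma$ and a real if and only if it belongs to $Lp^\Sigma(\bR)$.

\medskip
The \textit{Strong Mouse Set Conjecture for sets of reals} of Sargsyan and Steel \cite{SS} says that $AD^+$ implies $MC(\Sigma,\bR)$ for the hod pairs $(\cP,\Sigma)$ whose strategies are fullness preserving and have branch condensation. For ordinary mice, the passage from reals to sets of reals goes back to Section 17 of Steel's \cite{DMATM}. The main theorem of \cite{SS} assumes $AD^++V=L(\wp(\bR))$ and shows that $\wp(\bR)\subseteq Lp^\Sigma(\bR)$ when $(\cP,\Sigma)$ is a hod pair such that
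\begin{enumerate}
\item there is no inaccessible limit of Woodin cardinals in $\cP$,
\item $\Sigma$ is fullness preserving and has branch condensation,
\item $MC(\Sigma)$ holds, and
\item all sets of reals are ordinal definable from $\Sigma$ and a real.
\end{enumerate}
We know of no stronger result in print. Levinson, Trang and Wilson \cite[Section 4]{LTW} take $V=L(Lp^\Sigma(\bR))$ and a form of capturing for reals as separate hypotheses, and remark that the first follows from the second under smallness assumptions.

In this paper we remove clauses 1 and 2 and the assumption $V=L(\wp(\bR))$. We replace clauses 3 and 4 by a condition on a single set of reals that is both necessary and sufficient.

We work in $ZF$ and let $\bR=\omega^\omega$. By $(\bR;B_1,\dots,B_k)$ we mean the structure with universe $\bR$ whose relations are $B_1,\dots,B_k$ and the arithmetical relations. We write $\sigma\prec(\bR;B_1,\dots,B_k)$ when $\sigma$ is a \textit{countable} elementary substructure. By $DC_\bR$, which is part of $AD^+$, every countable set of reals is contained in such a $\sigma$. A property holds for \textit{almost all} $\sigma$ if for some $B\subseteq\bR$ it holds for all $\sigma\prec(\bR;B)$.

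Suppose $\sigma\prec\bR$ or $\sigma=\bR$. A $\mathcal J$-structure \textit{over} $\sigma$ is one built over the transitive set of all hereditarily countable sets that have a code in $\sigma$. We allow constants for members of this set, and a predicate for $Z\cap\sigma$, where $Z\subseteq\bR$ is fixed in advance (usually $Z=\emptyset$). A \textit{projecting structure} over $\sigma$ is an acceptable, amenable $\mathcal J$-structure over $\sigma$ that projects to $\sigma$ and is sound, as are all its initial segments.\footnote{The language is a fixed finite one, and the members of $\sigma$ are put into all fine structural hulls; see \cite{SZ}, \cite{KR} and \cite{ST}. As usual, for a Mitchell--Steel premouse of type III, fine structure, definability, embeddings and isomorphisms refer to its squash.}

\begin{definition}\label{hierarchy}
A \textit{hierarchy} is a set $\cH$ of countable projecting structures such that
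\begin{enumerate}
\item if $\M,\N\in\cH$ are over the same $\sigma$, then $\M\trianglelefteq\N$ or $\N\trianglelefteq\M$,
\item if $\M\in\cH$ is over $\sigma$ and $\N\triangleleft\M$ projects to $\sigma$, then $\N\in\cH$, and
\item the transitive collapse of an elementary substructure of a member of $\cH$ is in $\cH$.
\end{enumerate}
We let $Lp^{\cH}(\sigma)$ be the union of the members of $\cH$ over $\sigma$. An \textit{$\cH$-mouse over $\bR$} is a projecting structure over $\bR$ all of whose countable elementary substructures collapse to members of $\cH$. We let $Lp^{\cH}(\bR)$ be the union of the $\cH$-mice over $\bR$.
\end{definition}

Our main result is the following.

\begin{theorem}\label{main}
Assume $AD^+$. Let $\cH$ be a hierarchy and let $A\subseteq\bR$. Then
\begin{center}
$A\in Lp^{\cH}(\bR)$ if and only if $A\cap\sigma\in Lp^{\cH}(\sigma)$ for almost all $\sigma$.
\end{center}
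\end{theorem}

Following \cite{ST}, we call a strategy $\Sigma$ for a countable structure \textit{nice} if it has hull condensation, and $\M_1^{\#,\Sigma}$ exists and determines $\Sigma$ on its generic extensions. This is the hypothesis under which $Lp^\Sigma(\bR)$ is defined. It puts no bound on the large cardinals of the structure being iterated. We also allow $\Sigma=\emptyset$, which gives ordinary mice.

\begin{corollary}\label{capturing}
Assume $AD^+$. Suppose $\Sigma$ is nice and the statement of $MC(\Sigma)$ holds for a Turing cone of $y$. Then $MC(\Sigma,\bR)$ holds. If in addition $V=L(\wp(\bR))$ and every set of reals is ordinal definable from $\Sigma$ and a real, then $V=L(Lp^\Sigma(\bR))$.
\end{corollary}

The conjecture was verified in \cite{SS} for the minimal model of $AD_\bR+``\Theta$ is regular''. The next corollary applies in the minimal model of the Largest Suslin Axiom, $LSA$.

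\begin{corollary}\label{lsa}
Assume $AD^++V=L(\wp(\bR))$. Suppose there is no pointclass $\Gamma$ such that $L(\Gamma,\bR)\vDash LSA$ and some Suslin cardinal is above the Wadge rank of $\Gamma$. Let $(\cP,\Sigma)$ be a hod pair in the sense of \cite{LSA} such that $\Sigma$ is nice, has strong branch condensation and is strongly fullness preserving. Then $MC(\Sigma,\bR)$ holds.
\end{corollary}
\begin{proof}
Sargsyan and Trang \cite{LSA} prove $MC(\Sigma)$ under these hypotheses (see \cite[Theorem 0.3]{Tut} for this formulation). Now apply Corollary~\ref{capturing}.
\end{proof}

We do not prove the conjecture outright. Capturing for reals remains a hypothesis in Corollary~\ref{capturing}. What the corollary shows is that any future proof of $MC(\Sigma)$ will also give $MC(\Sigma,\bR)$.

All our $\Sigma$-mice use the reorganized, or $g$-organized, indexing of \cite[Definition 3.37]{ATHM} and \cite{ST}. We use only the following two standard facts about them, for nice $\Sigma$ under $AD^+$.
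\begin{enumerate}
\item[(A)] Sound countable $\Sigma$-mice over $\sigma$ that project to $\sigma$ are linearly ordered by $\trianglelefteq$, and initial segments and elementary hulls of $\Sigma$-mice are $\Sigma$-mice. So these mice form a hierarchy $\cH$. A structure over $\bR$ is a countably iterable $\Sigma$-mouse just when its countable elementary hulls are $\Sigma$-mice,\footnote{Uncountable trees are judged by the extension of the strategy that is determined by countable hulls.} and so $Lp^{\cH}(\bR)=Lp^\Sigma(\bR)$.
\item[(B)] If $\sigma$ is countable, $g:\omega\to\sigma$ is $Coll(\omega,\sigma)$-generic over $Lp^\Sigma(\sigma)$ and $y_g$ is the real coding $g$, then $Lp^\Sigma(\sigma)[g]$ and $Lp^\Sigma(y_g)$ have the same reals.
\end{enumerate}
Fact (B) comes from $S$-constructions; see \cite[Section 2.11]{ATHM}, \cite[Section 2]{SS} and \cite{PFA}. It is used only in Corollary~\ref{capturing}, to pass from reals to countable sets of reals.

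Theorem~\ref{main} also applies level by level, since the $\Sigma$-mice with strategies in a given projectively closed pointclass form a hierarchy. Other kinds of mice, such as short-tree-strategy mice or mice with long extenders, are covered whenever they satisfy Definition~\ref{hierarchy}.

The difficulty is that mice over countable sets need not fit together into a mouse over $\bR$. In $L(\bR)$, for instance, every countable $\sigma$ has a sharp while $\bR$ does not. In \cite{SS} the new mouse over $\bR$ is obtained from backgrounded constructions, Prikry forcing and an $S$-construction. We instead choose $\sigma$ generically, in such a way that every mouse over $\sigma$ is already a hull of a mouse over $\bR$ (Theorem~\ref{hull}).

Three of the ingredients are borrowed. The use of Kechris's theorem on wellordered unions to bound a master code comes from the last lemma of \cite{SS}. The game in Lemma~\ref{game} is a variant of the usual games for the supercompactness of $\omega_1$; see \cite{HK}. Our generic sets come from a countable piece of a Vop\v{e}nka algebra for adding a sequence of reals, as in \cite{KR}. This is close to the omitting types argument that Goldberg and Sargsyan \cite[Section 2]{GS} attribute to Paris.

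We begin with the construction of $\sigma$, which does not mention mice.

\section{Generic countable sets of reals}

We assume $AD^+$ for the rest of the paper. One of its clauses is \textit{ordinal determinacy}: if $\lambda<\Theta$, $\pi:\lambda^\omega\to\bR$ is continuous and $A\subseteq\bR$, then the game on $\lambda$ with payoff $\pi^{-1}[A]$ is determined. We also use that $AD^+$ holds in $L(\wp(\bR))$, that all subsets of Polish spaces have the Baire property, and that wellordered unions of meager sets are meager. Beyond this we quote two theorems.

\begin{theorem}[Woodin; see \cite{Refl}, \cite{Larson}]\label{basis}
Assume $V=L(\wp(\bR))$. Then $\Sigma^2_1$ has the scale property, and every true $\Sigma^2_1$ statement about a real has a witness in $\bfDelta^2_1$.
\end{theorem}

In this situation witnesses can be found among the sections of one universal $\Sigma^2_1$ set. Hence $\Sigma^2_1$ is closed under $\forall^\bR$ as well as $\exists^\bR$, and every set projective in a $\bfDelta^2_1$ set is $\bfDelta^2_1$.

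For $G\subseteq\bR^2$, let $G_x=\{y:(x,y)\in G\}$ and $\Gamma(G)=\{G_x:x\in\bR\}$. When speaking of pointclasses we identify $\bR^k$ with $\bR$. We say $G$ is a \textit{Spector set} if $\Gamma(G)$ contains $G$ and the clopen sets, has the prewellordering property, and is closed under continuous preimages, countable unions and intersections, $\exists^\bR$ and $\forall^\bR$. This is a first order property of $(\bR;G)$, and it implies that $\Gamma(G)$ is not selfdual.

For every $D\subseteq\bR$ there is a Spector set $G$ such that all sets projective in $D$ are in $\Gamma(G)$. Indeed, we can take $G$ universal for the sets inductive over $(\bR;D)$; see \cite[7C]{Mos}.

\begin{theorem}[Kechris \cite{Kec}; see also \cite{JM}]\label{unions}
If $G$ is a Spector set, then $\Gamma(G)$ is closed under wellordered unions of any length.\footnote{The references work in $AD+DC$. The prewellordering $E$ that a given sequence induces on indices is a set of reals, and the theorem can be applied in $L(G,E,\bR)$, where $DC$ holds.}
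\end{theorem}

Let $\fM$ be a structure in a countable language. In this section a \textit{club} is the set of all nonempty countable substructures of $\fM$ that are closed under some given $\omega$-sequence of finitary functions. Clubs are nonempty, and the intersection of two clubs is a club.

\begin{lemma}\label{game}
Suppose the universe of $\fM$ has a wellordering of length $<\Theta$. Suppose that each countable substructure $\tau$ is assigned a set $S_\tau\subseteq\tau$, and that $f[S_\tau]=S_{\tau'}$ whenever $f:\tau\to\tau'$ is an isomorphism. Let
\begin{center}
$S=\{a: a\in S_\tau$ for club many $\tau\}$.
\end{center}
Then $S\cap\tau=S_\tau$ for club many $\tau$.
\end{lemma}
\begin{proof}
Players I and II alternately play elements $a_0,a_1,\dots$ of $\fM$. Let $\tau$ be the substructure that the moves generate. Player I wins if $a_0\in S_\tau\mathbin{\triangle}S$. The set of atomic formulas that $(a_n:n<\omega)$ satisfies in $(\fM,S)$ can be regarded as a real. This real depends continuously on the play, and by our hypothesis it determines the winner. So the game is determined.

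Suppose $s$ is a winning strategy for I, with first move $a$. If $\tau$ is a countable substructure closed under $s$, then II can enumerate $\tau$ against $s$, and therefore $a\in S_\tau\mathbin{\triangle}S$. If $a\notin S$, this shows that $a\in S_\tau$ on a club, so $a\in S$. If $a\in S$, it shows that $a\notin S_\tau$ on a club, although $a\in S_\tau$ on another club. Both cases are impossible.

Hence II has a winning strategy $s$. If $\tau$ is closed under $s$ and $a\in\tau$, then I can enumerate $\tau$ beginning with $a$. Therefore $a\in S_\tau$ if and only if $a\in S$.
\end{proof}

The next lemma transfers Theorem~\ref{unions} to a countable set of reals. When $G$ is understood, we write
\begin{center}
$\Gamma_\sigma=\{G_x\cap\sigma:x\in\sigma\}$.
\end{center}
Every subset of $\sigma$ is a countable union of members of $\Gamma_\sigma$. It is therefore essential that $F$ below depends only on $\sigma$, and not on an enumeration of $\sigma$.

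\begin{lemma}\label{key}
Let $G$ be a Spector set and let $B\subseteq\bR$. Suppose $F$ assigns to each $\sigma\prec(\bR;G,B)$ a sequence $F(\sigma)$ of members of $\Gamma_\sigma$, whose length is a countable ordinal. Then for some $\sigma\prec(\bR;G,B)$, the union of the terms of $F(\sigma)$ belongs to $\Gamma_\sigma$.
\end{lemma}
\begin{proof}
The function $F$ is coded by a set of reals, so we may assume $V=L(\wp(\bR))$. The failure of the lemma is a $\Sigma^2_1$ sentence. It says that there are $G$, $B$, a satisfaction relation for $(\bR;G,B)$ and a code for $F$, which together have a certain projective property. By Theorem~\ref{basis} it is enough to prove the lemma when $G,B\in\bfDelta^2_1$.

Let $(D_i:i<\omega)$ list the relations of positive arity that are definable over $(\bR;G,B)$ without parameters. Each is a continuous preimage of a universal $\Sigma^2_1$ set. Choosing the reductions and pulling back a scale, we get $\kappa<\Theta$ and trees $T_i$ on $\omega^{k_i}\times\kappa$ such that $D_i=p[T_i]$. For $\vec x\in D_i$, let $f_{\vec x}$ be the leftmost $f$ such that $(\vec x,f)\in[T_i]$. For a node $t\in T_i$ of length $l$, let
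\begin{center}
$D_{i,t}=\{\vec x\in D_i:(\vec x\rest l,f_{\vec x}\rest l)=t\}$.
\end{center}
For each $l$, the union of these sets is $D_i$. In the rest of the proof, $OD$ means ordinal definable from $G$, $B$, $F$ and $(D_i,T_i:i<\omega)$.

Expand $(\bR;G,B)$ by all the sets $D_{i,t}$ and all the $OD$ members of $\Gamma(G)$. If $D$ is a $k$-ary relation definable without parameters in this expansion and $\vec n\in\omega^k$, let
\begin{center}
$[D(\vec n)]=\{v\in\bR^\omega:(v_{n_1},\dots,v_{n_k})\in D\}$.
\end{center}
These sets form a Boolean algebra $\bB$, and each of them depends on only finitely many coordinates. Both $\bB$ and its members are $OD$, so $\bB$ has an $OD$ wellordering. Its length is $<\Theta$, because $\kappa$ and $\Gamma(G)$ are surjective images of $\bR$. We identify a unary relation $D$ with $[D(0)]$, and let $\bE\subseteq\bB$ be the set of $OD$ members of $\Gamma(G)$.

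If $e:\omega\to\omega$ moves only finitely many points and $p\in\bB$, let $e(p)=\{v:v\circ e\in p\}$. Thus $e([D(\vec n)])=[D(e(\vec n))]$. We write $p[n/m]$ for $e(p)$ when $e$ sends $n$ to $m$ and fixes everything else. Let $\exists_np$ be the set of $v$ that agree with some member of $p$ except possibly at $n$.

Let $\fM$ be the structure with universe $\bB$ that has the Boolean operations, the operations $e$ and $\exists_n$, a constant for each $[D_i(\vec n)]$, and the predicate $\bE$. Its language is countable.

Given a countable substructure $\tau$ of $\fM$, let $X_\tau$ be the space of ultrafilters on $\tau$. It is a compact Polish space, with basic open sets $N_p=\{u:p\in u\}$ for nonempty $p\in\tau$. For $u\in X_\tau$ and $n<\omega$, let $r^u_n$ be the real $r$, if there is one, such that for all $k$,
\begin{center}
$\{v:v_n(k)=r(k)\}\in u$.
\end{center}
When all the $r_n^u$ exist, we set
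\begin{center}
$\sigma_u=\{r^u_n:n<\omega\}$, \ and \ $D^u=\{r^u_n:[D(n)]\in u\}$ for $D\in\bE\cap\tau$.
\end{center}

The finite permutations $e$ of $\omega$ act on $\tau$ by automorphisms, and so on $X_\tau$ by homeomorphisms. We have $r^{e(u)}_{e(n)}=r^u_n$, and so $\sigma_{e(u)}=\sigma_u$ and $D^{e(u)}=D^u$. If $p,q\in\tau$ are nonempty, we can choose $e$ so that $e(p)$ and $q$ depend on disjoint sets of coordinates, and then $e(p)\cap q\neq\emptyset$. By the topological zero-one law,
\begin{center}
every invariant subset of $X_\tau$ is meager or comeager.\hspace{1cm}$(*)$
\end{center}

\claim{1} Suppose $(\cF_j:j<\omega)$ is a sequence of subsets of $\bB$ and each $q_j=\bigcup\cF_j$ is in $\bB$. Then for club many $\tau$, all $q_j$ are in $\tau$, and for comeager many $u\in X_\tau$ and all $j$,
\begin{center}
$q_j\in u$ if and only if $u\cap\cF_j\neq\emptyset$.
\end{center}
\begin{proof}
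Let $h_j(p)$ be the least member of $\cF_j$ that meets $p$, or $\emptyset$ if there is none. Suppose $\tau$ contains each $q_j$ and is closed under each $h_j$. The set of $u$ such that $q_j\notin u$ or $u\cap\cF_j\neq\emptyset$ is open. It is dense, because a nonempty $p\in\tau$ either is disjoint from $q_j$ or meets $h_j(p)$. This gives one implication for comeager many $u$, and the other always holds.
\end{proof}

Let $Y_\tau$ be the set of $u\in X_\tau$ such that
\begin{enumerate}
\item[(a)] every $r^u_n$ exists,
\item[(b)] for all $i$ and $\vec n$, $[D_i(\vec n)]\in u$ if and only if $(r^u_{n_1},\dots,r^u_{n_k})\in D_i$,
\item[(c)] whenever $p\in\tau$ and $\exists_np\in u$, there is $m$ such that $p[n/m]\in u$, and
\item[(d)] $\sigma_u\prec(\bR;G,B)$.
\end{enumerate}
This is an invariant set.

\claim{2} $Y_\tau$ is comeager for club many $\tau$.
\begin{proof}
We apply Claim 1 to two kinds of families. For each $n$ and $k$ we take the sets $\{v:v_n(k)=m\}$, $m<\omega$, whose union is $\bR^\omega$. For each $i$, $\vec n$ and $l$ we take the sets $[D_{i,t}(\vec n)]$ with $t$ of length $l$, whose union is $[D_i(\vec n)]$. Let $\tau$ and $u$ satisfy the conclusion of Claim 1. The families of the first kind give (a).

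Suppose $[D_i(\vec n)]\in u$. For each $l$ there is a node $t_l$ of length $l$ such that $[D_{i,t_l}(\vec n)]\in u$. Any two members of $u$ intersect. It follows that the $t_l$ are unique and form a branch of $T_i$, and that the real part of this branch is $(r^u_{n_1},\dots,r^u_{n_k})$. So this tuple is in $D_i$. The same argument applies to the complement of $D_i$, and (b) follows.

For fixed $p$ and $n$, condition (c) defines an open set. If $q\subseteq\exists_np$ is nonempty and $m\neq n$ is a coordinate on which neither $p$ nor $q$ depends, then $q\cap p[n/m]\neq\emptyset$. So this open set is dense, and (c) holds for comeager many $u$.

Finally, (d) follows from (a)--(c) by the Tarski--Vaught test. Suppose that $D_i(y,r^u_{n_1},\dots,r^u_{n_k})$ holds for some real $y$, and let $j$ be different from $n_1,\dots,n_k$. By (b), $\exists_j[D_i(j,\vec n)]\in u$. By (c), $[D_i(m,\vec n)]\in u$ for some $m$. By (b) again, $r^u_m$ is a witness.
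\end{proof}

For $D\in\bE\cap\tau$, let $Q_D=\{x:G_x=D\}$. Then $[Q_D(0)]\in\tau$, since it is the complement of $\exists_1([G(0,1)]\mathbin{\triangle}[D(1)])$.

\claim{3} Let $u\in Y_\tau$ and $D\in\bE\cap\tau$. Then $[Q_D(m)]\in u$ for some $m$, and for every such $m$ we have $D^u=G_{r^u_m}\cap\sigma_u$. In particular, $D^u\in\Gamma_{\sigma_u}$.
\begin{proof}
Since $D\in\Gamma(G)$, we have $\exists_0[Q_D(0)]=\bR^\omega\in u$, and (c) gives $m$. For every $n$, the sets $[D(n)]$ and $[G(m,n)]$ have the same intersection with $[Q_D(m)]$. So $[D(n)]\in u$ if and only if $[G(m,n)]\in u$. By (b), this holds if and only if $r^u_n\in G_{r^u_m}$.
\end{proof}

For any countable substructure $\tau$, let $S_\tau$ be the set of $D\in\bE\cap\tau$ such that for comeager many $u\in X_\tau$, $\sigma_u$ is defined, $\sigma_u\prec(\bR;G,B)$, and $D^u$ is a term of $F(\sigma_u)$.

\claim{4} Suppose $Y_\tau$ is comeager. Then for comeager many $u\in X_\tau$, the terms of $F(\sigma_u)$ are exactly the sets $D^u$ with $D\in S_\tau$.
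\begin{proof}
A wellordered union of meager sets is meager, so the length of $F(\sigma_u)$ takes some value $\ell<\omega_1$ on a nonmeager set. By $(*)$ it takes this value on a comeager set. Both $\ell$ and $S_\tau$ are countable. It therefore suffices to fix $\xi<\ell$ and find $D\in\bE\cap\tau$ such that $F(\sigma_u)(\xi)=D^u$ for comeager many $u$.

Let $Y^m$ be the set of $u\in Y_\tau$ such that $F(\sigma_u)$ has length $\ell$ and
\begin{center}
$F(\sigma_u)(\xi)=G_{r^u_m}\cap\sigma_u$.
\end{center}
The union of the $Y^m$ is comeager. So there are $m$ and a nonempty $p\in\tau$ such that $Y^m$ is comeager in $N_p$. Let $w$ be a finite set containing $m$ such that $p$ depends only on the coordinates in $w$. Let $e$ be a finite permutation with $e[w]\cap w=\emptyset$. Then $Y^{e(m)}=e[Y^m]$ is comeager in $N_{e(p)}$.

Let $E=\{(x,y):G_x=G_y\}$, which is one of the $D_i$. Suppose $u\in Y^m\cap Y^{e(m)}$. Then the sections of $G$ at $r^u_m$ and at $r^u_{e(m)}$ agree on $\sigma_u$. By (d) they are equal, and by (b) we get $[E(m,e(m))]\in u$. Such $u$ are dense in $N_{p\cap e(p)}$, and therefore
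\begin{center}
$p\cap e(p)\subseteq[E(m,e(m))]$.
\end{center}
Given $v,v'\in p$, choose $v''\in\bR^\omega$ with $v''_n=v_n$ and $v''_{e(n)}=v'_n$ for all $n\in w$. Then $v''\in p\cap e(p)$, so $G_{v_m}=G_{v'_m}$.

Thus $G_{v_m}$ is the same set $D$ for all $v\in p$. Since $p$ is $OD$, we have $D\in\bE$. For $j\notin w$, the set $[D(j)]$ is obtained from $p\cap[G(m,j)]$ by applying $\exists_n$ for each $n\in w$. Hence $D\in\tau$.

Now $p\subseteq[Q_D(m)]$. By Claim 3, $F(\sigma_u)(\xi)=D^u$ for all $u\in Y^m\cap N_p$. The set of $u$ for which this equation holds is invariant and nonmeager, so by $(*)$ it is comeager.
\end{proof}

Suppose $f:\tau\to\tau'$ is an isomorphism of substructures of $\fM$. Then $u\mapsto f[u]$ is a homeomorphism from $X_\tau$ to $X_{\tau'}$. Because $f$ fixes the constants, $r_n^{f[u]}=r_n^u$. Because $f$ also preserves $\bE$ and commutes with the operations $e$, $f(D)^{f[u]}=D^u$. Hence $f[S_\tau]=S_{\tau'}$, and Lemma~\ref{game} applies. The set $S\subseteq\bE$ defined there is $OD$, and $S\cap\tau=S_\tau$ for club many $\tau$.

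Regard the members of $S$ as sets of reals, and let $C=\bigcup S$. By Theorem~\ref{unions}, $C\in\Gamma(G)$. Since $C$ is $OD$, it follows that $C\in\bE$. So Claim 1 applies to the families $\cF_n=\{[D(n)]:D\in S\}$, whose unions are the sets $[C(n)]$.

Choose $\tau$ in the resulting club such that $Y_\tau$ is comeager and $S\cap\tau=S_\tau$. Choose $u\in Y_\tau$ that satisfies the conclusion of Claim 4, and that of Claim 1 for the families $\cF_n$. If $[D(n)]\in u$, then $[D(n)]\in\tau$ and so $D\in\tau$. Therefore
\begin{center}
$C^u=\bigcup\{D^u:D\in S\cap\tau\}=\bigcup\{D^u:D\in S_\tau\}$.
\end{center}
The right side is the union of the terms of $F(\sigma_u)$, and the left side is in $\Gamma_{\sigma_u}$ by Claim 3. So $\sigma_u$ is as required. This completes the proof of Lemma~\ref{key}.
\end{proof}

\section{The proof}

We fix a hierarchy $\cH$, and let $Z$ be the set of reals that its members carry as a predicate. We will apply Lemma~\ref{key} to master codes.

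\subsection{Master codes}

Let $\M$ be a projecting structure over $\sigma$, where $\sigma\prec\bR$ or $\sigma=\bR$. Let $n=n(\M)$ be least such that $\rho_{n+1}(\M)=\sigma$. Let $\M^n$ be the $n$th reduct of $\M$, and let $p=p_{n+1}(\M)$. Fix a recursive list $(\varphi_k:k<\omega)$ of the $\Sigma_1$ formulas in two variables. The \textit{master code} of $\M$ is
\begin{center}
$c(\M)=\{k^\frown x: x\in\sigma$ and $\M^n\vDash\varphi_k[x,p]\}\subseteq\sigma$.
\end{center}

By soundness, every element of $\M^n$ is $\Sigma_1$-definable over $\M^n$ from $p$ and a member of $\sigma$, and $\M$ is recovered from $\M^n$ by the usual decoding. So there is a first order interpretation $I_n$, depending only on $n$, such that
\begin{center}
$\M\cong I_n(\sigma;c(\M))$.
\end{center}
Here the universe of $I_n(\sigma;c)$ is a definable subset of $\sigma$ modulo a definable equivalence relation, and its predicates are definable. The relation ``$x$ represents the real $y$'' is also definable over $(\sigma;c)$.

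\begin{lemma}\label{codes}
Let $\M$ be a projecting structure over $\sigma$. In the following, definitions may use parameters.
\begin{enumerate}
\item Every subset of $\sigma$ that is definable over $\M$ is definable over $(\sigma;c(\M))$.
\item Every subset of $\sigma$ in $\M$ is definable either over $(\sigma;Z\cap\sigma)$ or over some $\N\triangleleft\M$ that projects to $\sigma$.
\item $c(\M)$ is the union of a wellordered sequence of members of $\M$. The sequence is defined uniformly from $\M$, and its length is countable if $\M$ is countable.
\end{enumerate}
\end{lemma}
\begin{proof}
Clause 1 follows by translating the definition through $I_n$.

For clause 2, let $b\in\M$ be a subset of $\sigma$. If $b$ is in the first level of $\M$, then it is definable over the base of $\M$, and hence over $(\sigma;Z\cap\sigma)$. Otherwise $b\in\mathcal J(\N)\setminus\N$ for some $\N\triangleleft\M$. Then $b$ is definable over $\N$, and it witnesses that $\N$ projects to $\sigma$.

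For clause 3, write $\varphi_k$ as $\exists a\,\psi_k$ with $\psi_k$ a $\Sigma_0$ formula. The reduct $\M^n$ is the union of the levels $\mathcal S_\xi$ of its $\mathcal S$-hierarchy, each of which is an element of $\M^n$. Let
\begin{center}
$c_{k,\xi}=\{k^\frown x: x\in\sigma$ and $\M^n\vDash\exists a\in\mathcal S_\xi\,\psi_k[a,x,p]\}$.
\end{center}
Since $\M^n$ is amenable and contains $\sigma$, we have $c_{k,\xi}\in\M^n\subseteq\M$. The union of these sets is $c(\M)$, and we order the pairs $(k,\xi)$ lexicographically.
\end{proof}

\begin{lemma}\label{bound}
Let $\M$ be a projecting structure over $\bR$ and let $G$ be a Spector set. If $\wp(\bR)\cap\M\subseteq\Gamma(G)$, then $c(\M)\in\Gamma(G)$. This is the case whenever some $A\in\Gamma(G)$ is not in $\M$.
\end{lemma}
\begin{proof}
The first assertion follows from clause 3 of Lemma~\ref{codes} and Theorem~\ref{unions}. For the second, note that $\wp(\bR)\cap\M$ is closed under complements and continuous preimages. If $A\notin\M$, then by Wadge's lemma every set of reals in $\M$ is a continuous preimage of $A$.
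\end{proof}

\subsection{A countable set whose mice all lift}

In this subsection we prove the following theorem and deduce Theorem~\ref{main} from it. A conclusion of this kind is obtained in \cite[Lemma 5.1]{Mu} from a normal fine measure on $\wp_{\omega_1}(\bR)$. We have no such measure.

\begin{theorem}\label{hull}
Suppose $A,B\subseteq\bR$ and $A\notin Lp^{\cH}(\bR)$. Then there is $\sigma\prec(\bR;A,B)$ such that
\begin{enumerate}
\item every member of $\cH$ over $\sigma$ embeds elementarily into an $\cH$-mouse over $\bR$, and
\item $A\cap\sigma\notin Lp^{\cH}(\sigma)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $G^0$ be a Spector set with $A\in\Gamma(G^0)$. Let $G$ be a Spector set such that every set projective in $G^0$ and $Z$ is in $\Gamma(G)$.

Let $W$ be the set of triples $(n,x,y)$ such that $y$ enumerates a set $\rho\prec(\bR;G_x)$ for which $I_n(\rho;G_x\cap\rho)$ is not a structure isomorphic to a member of $\cH$. Let $B^*$ be the join of $A$, $B$, $Z$ and $W$.

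Suppose $\sigma\prec(\bR;G,B^*)$. By elementarity,
\begin{center}
if $D\in\Gamma(G)$ is definable over $(\bR;G,B^*)$ from members of $\sigma$, then $D\cap\sigma\in\Gamma_\sigma$.\hspace{.3cm}$(\dagger)$
\end{center}
Call $\M\in\cH$ over $\sigma$ \textit{small} if $c(\M)\in\Gamma_\sigma$.

\claim{1} Suppose $\M$ is small, $n=n(\M)$, and $c(\M)=G_x\cap\sigma$ with $x\in\sigma$. Then $I_n(\bR;G_x)$ is isomorphic to an $\cH$-mouse $\M^*$ over $\bR$. The inclusion of $\sigma$ in $\bR$ induces an elementary embedding $\pi:\M\to\M^*$.
\begin{proof}
We have $\sigma\prec(\bR;G_x)$. So $I_n(\bR;G_x)$ is a well defined structure, and $\M$ embeds elementarily into it.

We show that there is no $y$ with $(n,x,y)\in W$. Otherwise there is such a $y$ in $\sigma$. The set $\rho$ that it enumerates is then a subset of $\sigma$. Since $\rho$ and $\sigma$ are both elementary in $(\bR;G_x)$, $\rho$ is elementary in $(\sigma;c(\M))$. Hence $I_n(\rho;G_x\cap\rho)$ embeds elementarily into $\M$. By clause 3 of Definition~\ref{hierarchy} it is isomorphic to a member of $\cH$, contradiction.

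So $I_n(\rho;G_x\cap\rho)$ is isomorphic to a member of $\cH$ for every $\rho\prec(\bR;G_x)$. Every countable subset of $I_n(\bR;G_x)$ is represented within such a $\rho$. By $DC_\bR$, it follows that $I_n(\bR;G_x)$ is wellfounded.\footnote{In the type III case, the same argument shows that the ultrapower needed to unsquash it is wellfounded.} By clause 3 again, all its countable elementary substructures collapse to members of $\cH$.

Let $\M^*$ be its transitive collapse. Every real is represented in $I_n(\bR;G_x)$, because the corresponding statement holds in $(\sigma;c(\M))$. Being an acceptable, amenable $\mathcal J$-structure with sound initial segments, projecting to the base at degree $n+1$, and being sound at that degree are first order properties. They pass from $\M$ to $\M^*$, and so $\M^*$ is an $\cH$-mouse over $\bR$.
\end{proof}

\claim{2} Suppose $\M$ is small. Then every subset of $\sigma$ that is definable over $\M$ from parameters is in $\Gamma_\sigma$, and $A\cap\sigma\notin\M$.
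\begin{proof}
Let $x$, $\M^*$ and $\pi$ be as in Claim 1. Since $A\notin\M^*$, Lemma~\ref{bound} gives $c(\M^*)\in\Gamma(G^0)$.

Let $b\subseteq\sigma$ be defined over $\M$ from a parameter $a$, and let $b^*\subseteq\bR$ be defined in the same way over $\M^*$ from $\pi(a)$. As $\pi$ fixes reals, $b^*\cap\sigma=b$. By clause 1 of Lemma~\ref{codes}, $b^*$ is projective in $c(\M^*)$, so $b^*\in\Gamma(G)$. Translating through $I_n$, we see that $b^*$ is definable over $(\bR;G)$ from $x$ and a member of $\sigma$ that represents $a$. By $(\dagger)$, $b\in\Gamma_\sigma$.

Suppose now that $b=A\cap\sigma$ is in $\M$. Then $b^*=\pi(b)\in\M^*$. The sets $b^*$ and $A$ agree on $\sigma$, and both are definable over $(\bR;G,B^*)$ from members of $\sigma$. By elementarity $A=b^*\in\M^*$, contradiction.
\end{proof}

By the two claims, it is enough to find $\sigma\prec(\bR;G,B^*)$ such that all members of $\cH$ over $\sigma$ are small. Suppose there is none. For each $\sigma\prec(\bR;G,B^*)$, let $\M_\sigma$ be the $\trianglelefteq$-least member of $\cH$ over $\sigma$ that is not small. It exists by clause 1 of Definition~\ref{hierarchy}. Let $F(\sigma)$ be the sequence that clause 3 of Lemma~\ref{codes} assigns to $\M_\sigma$.

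We check that each term $b$ of $F(\sigma)$ is in $\Gamma_\sigma$. It is a subset of $\sigma$ in $\M_\sigma$, so clause 2 of Lemma~\ref{codes} leaves two cases.

If $b$ is definable over $(\sigma;Z\cap\sigma)$, then the same definition over $(\bR;Z)$ gives a set in $\Gamma(G)$ whose intersection with $\sigma$ is $b$. So $b\in\Gamma_\sigma$ by $(\dagger)$.

Otherwise $b$ is definable over some $\N\triangleleft\M_\sigma$ that projects to $\sigma$. Then $\N\in\cH$ by clause 2 of Definition~\ref{hierarchy}, and $\N$ is small by the choice of $\M_\sigma$. So $b\in\Gamma_\sigma$ by Claim 2.

Lemma~\ref{key} now gives $\sigma$ such that the union of the terms of $F(\sigma)$ is in $\Gamma_\sigma$. This union is $c(\M_\sigma)$. Hence $\M_\sigma$ is small, contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose $A\cap\sigma\in Lp^{\cH}(\sigma)$ for all $\sigma\prec(\bR;B)$. Then $A\in Lp^{\cH}(\bR)$ by clause 2 of Theorem~\ref{hull}.

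Conversely, suppose $A$ belongs to an $\cH$-mouse $\M$ over $\bR$, and let $\sigma\prec(\bR;A,c(\M))$. The elements of $\M$ that are represented by members of $\sigma$ form a countable elementary substructure. This substructure contains $A$, and its set of reals is $\sigma$. Its collapse is a member of $\cH$ over $\sigma$ that contains $A\cap\sigma$.
\end{proof}

\subsection{Ordinal definable sets}

\begin{proof}[Proof of Corollary~\ref{capturing}]
Let $\cH$ be the hierarchy given by (A), and let $z$ be a base of the cone in the hypothesis. Suppose $A$ is ordinal definable from $\Sigma$ and a real $x$. Almost every $\sigma$ contains $x$, $z$ and codes for the constants in the language of $\Sigma$-mice. Fix such a $\sigma$. By Theorem~\ref{main} it suffices to show that $A\cap\sigma\in Lp^\Sigma(\sigma)$.

By $AD$, $Lp^\Sigma(\sigma)$ is countable. Let $g:\omega\to\sigma$ be generic over it. Then $x,z\leq_Ty_g$. So $\{n:g(n)\in A\}$ is ordinal definable from $\Sigma$ and $y_g$, and hence belongs to $Lp^\Sigma(y_g)$. By (B), it follows that $A\cap\sigma\in Lp^\Sigma(\sigma)[g]$. Applying this to two mutually generic $g$, we get $A\cap\sigma\in Lp^\Sigma(\sigma)$.

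For the other direction, any two $\cH$-mice over $\bR$ are $\trianglelefteq$-comparable. To see this, take a countable elementary substructure of the pair and use clause 1 of Definition~\ref{hierarchy}. Hence each of them is ordinal definable from $\Sigma$. Every element of such a mouse is definable over it from a real, so $MC(\Sigma,\bR)$ follows. The last assertion of the corollary is now immediate.
\end{proof}

\subsection{Sets that are not ordinal definable}

A set of reals that is not ordinal definable from a real cannot belong to a countably iterable ordinary premouse over $\bR$. We close by observing that iterability is the only obstacle. This uses just the case $\Sigma=\emptyset$ of Corollary~\ref{capturing}, and it applies equally to models of $AD_\bR$ and of $LSA$.

\begin{proposition}
Suppose $MC(\emptyset)$ holds on a cone. Then every set of reals belongs to an ordinary premouse over $\bR$, which need not be iterable. In particular, if $V=L(A,\bR)$ for some $A\subseteq\bR$, then $V=L(\N)$ for such a premouse $\N$.
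\end{proposition}
\begin{proof}
The hypothesis passes to $L(\wp(\bR))$, so we work there. Suppose the proposition fails. Then there are $A\subseteq\bR$ and Spector sets $G^0$ and $G$ such that
\begin{enumerate}
\item $A\in\Gamma(G^0)$, and both $G^0$ and its complement are in $\Gamma(G)$, and
\item no $I_n(\bR;G_x)$ is isomorphic to a passive premouse over $\bR$ that has $A$ as an element.
\end{enumerate}
Quantifying also over a satisfaction relation for $(\bR;A,G)$, we see that the existence of such sets is $\Sigma^2_1$. By Theorem~\ref{basis} we may take $A\in\bfDelta^2_1$. Then $A$ is ordinal definable from a real, so $A\in Lp^\emptyset(\bR)$ by Corollary~\ref{capturing}.

Let $\N$ be the least level of $Lp^\emptyset(\bR)$ that contains $A$. It is passive and sound, and it projects to $\bR$. By Lemma~\ref{bound}, every proper initial segment of $\N$ that projects to $\bR$ has its master code in $\Gamma(G^0)$. By Lemma~\ref{codes}, every set of reals in $\N$ is then projective in $G^0$, and so belongs to $\Gamma(G)$. A second use of Lemma~\ref{bound} gives $c(\N)\in\Gamma(G)$, which contradicts 2.
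\end{proof}

\end{document}
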